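\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Permutative Cellular Automata:\\ Rates of Randomization and Exceptional Times}
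\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $\B$ is a finite set, a cellular automaton $\G$ on $\B^{\Z^D}$ is {\em bipermutative} if its local map is a bijection in each of two extreme coordinates. Multiplication of neighbouring symbols in any finite group is an example. A time $t$ is {\em exceptional} for a measure $\mu$ if $\G^t\mu$ is far from uniform on a given window.

We show that, for every such automaton and every stationary measure of finite energy, any $N$ consecutive times include at most a power of $\log N$ exceptional ones, and the Ces\`aro averages converge to the uniform measure at rate $N^{-c}$. We then give an algebraic condition under which randomly inhomogeneous Bernoulli measures converge, in probability, with no exceptional times at all. For nearest-neighbour multiplication, this happens if and only if the group is perfect.
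\end{abstract}

\section{Introduction}

Let $\B$ be a set with $q$ elements, $2\le q<\infty$, and let $\M=\Z^D$. The group $\M$ acts on $\B^\M$ by the shifts $\sigma^m$, and a measure invariant under all of them is {\bf stationary}. A {\bf cellular automaton} (CA) is a map $\G:\B^\M\to\B^\M$ of the form $\G(x)_m=\g(x_{m+\V})$, where $\V\subset\M$ is finite and $\g:\B^\V\to\B$ is the {\bf local map}.

We say $\g$ is {\bf permutative at} $v\in\V$ if it is a bijective function of $x_v$ whenever the other coordinates are fixed. We call $\G$ {\bf bipermutative} if $\g$ is permutative at two distinct extreme points of the convex hull of $\V$. For $D=1$ this is the usual notion. Such a CA preserves the uniform Bernoulli measure $\eta$, which is the Haar measure when $\B$ is a group.

\begin{example}\label{X:basic}
The following local maps define bipermutative CA.
\begin{itemize}
\item[(a)] {\bf Nearest-neighbour multiplication}: $\B$ is any finite group, $D=1$, and $\g(x_0,x_1)=x_0\cdot x_1$. More generally, for any $D$, take a product in which two extreme coordinates occur exactly once each.
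\item[(b)] $\B$ is a nilpotent group and $\g(x)=x_{v_1}^{n_1}\cdots x_{v_J}^{n_J}$, where at least two sites occur and the total exponent of each is prime to $q$. Induction along the upper central series shows that $\g$ is permutative at every site.
\item[(c)] $\B=\Z_{/p}$ with $p$ prime, $D=1$, and $\g(x_{-1},x_0,x_1)=x_{-1}+g(x_0)+x_1$, where $g$ is any function with $g(0)=0$.
\item[(d)] $D=1$ and $\g(x_0,x_1)=x_0*x_1$, where $(\B,*)$ is a {\bf quasigroup}, that is, its multiplication table is a Latin square.
\end{itemize}
\end{example}

A stationary probability measure $\mu$ has {\bf finite energy} if there is $\epsilon>0$ so that $\mu[x_0=b\mid x_\W]\ge\epsilon$ for all $b\in\B$ and all finite $\W\subset\M\setminus\{0\}$. Bernoulli measures of full support, Markov chains with positive transitions, and stationary Gibbs measures of summable interactions all have finite energy. Let $\K_k=[0,k)^D\cap\M$, and let $\dist_t(k)$ be the total variation distance between the marginals of $\G^t\mu$ and $\eta$ on $\K_k$. Given $k$ and $\theta>0$, call the time $t$ {\bf exceptional} if $\dist_t(k)>\theta$.

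\medskip

For linear CA over abelian groups, harmonic analysis shows that the exceptional times have density zero, so that $\G^t\mu\to\eta$ in Ces\`aro mean \cite{Miyamoto,Lind,FMMN,PY1,PY2,HST}. Pivato \cite{PivatoMCA} extended this to Example \ref{X:basic}(b) by means of central extensions, and asked about noncentral extensions and general permutative CA. Taati \cite{Taati} records the problem as open for a rule of type \ref{X:basic}(c) with $p=3$. Density zero gives no information along a sparse sequence of times. Convergence along polynomial times was proved only recently, for linear CA over cyclic groups, by Sablik and Sep\'ulveda \cite{SS}. Kari and Taati \cite{KT} asked whether exceptional times can be absent altogether. Hellouin de Menibus, Salo and Theyssier \cite{HST} found abelian CA for which they are, and suggested from experiments that exceptional times may be an artifact of abelian structure.

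We prove two results on exceptional times. The first needs no algebraic structure. {\em For any bipermutative CA, in any dimension, and any measure of finite energy, at most $(\log N)^{O(1)}$ of any $N$ consecutive times are exceptional, and the average of $\dist_t(k)$ over these times is $O(N^{-c})$.} Thus, apart from the exponent, no such CA has more exceptional times than addition mod $2$. Ces\`aro convergence follows along the primes, along polynomials, and along every sequence with $\log\log t_n=o(\log n)$. This growth condition is best possible.

The second result concerns $D=1$ and Bernoulli measures whose bias varies randomly from site to site, with mean zero. {\em Nearest-neighbour multiplication randomizes these measures along all times, in probability, if and only if the group is perfect.} The same convergence holds in Example \ref{X:basic}(c) if and only if $g$ is nonlinear, and in Example \ref{X:basic}(d) for almost all Latin squares.

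Both proofs build on earlier ideas. Conditional probabilities are carried along an edge of the light cone. This is the mechanism of Rudolph's theorem \cite{Rudolph}, which was made effective in \cite{BLMV} and applied to invariant measures of CA in \cite{HMM,PivatoInv,Tal}. For $D=1$, plain Ces\`aro convergence can be deduced from Tal's theorem \cite{Tal} by passing to a limit measure, but that argument gives no rate. We replace it with an inequality comparing just two times. The second proof bounds correlations by the dimensions of representations, in the spirit of Gowers and Viola \cite{GV}, and ends with a noise sensitivity argument in the sense of \cite{BKS}.

\medskip

In \S\ref{S:entropy} we prove the two-time entropy inequality, and in \S\ref{S:measure} we use it to count exceptional times. In \S\ref{S:structure} we identify the algebraic structure that long-range correlations require, and show that it is usually absent. We apply this in \S\ref{S:all} to obtain convergence at all times. The major results are Theorems \ref{T:sparse}, \ref{T:decorrelation} and \ref{T:all}.

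\section{Entropy Deficiency}\label{S:entropy}

Logarithms are natural. We write $H$ for Shannon entropy, $I$ for mutual information, and $\KL$ for relative entropy. We use Pinsker's inequality $\|p-p'\|_1^2\le2\,\KL(p\|p')$. Let $|w|$ be the sup norm on $\M$, and let $\rho=\max_{w\in\V}|w|$.

\begin{lemma}\label{L:triangular}
Let $\g$ be permutative at an extreme point $v$. There is a linear functional $\zeta:\R^D\to\R$, injective on $\M$, whose minimum on $\V$ is attained at $v$. For all $d\ge0$:
\begin{enumerate}
\item $\G^d(x)_m$ depends only on those $x_w$ with $|w-m|\le\rho d$ and $\zeta(w)\ge\zeta(m+dv)$, and it is a bijective function of $x_{m+dv}$ when the others are fixed.
\item If $\W$ is finite and the coordinates outside $\W+dv$ are fixed, then $x_{\W+dv}\mapsto\G^d(x)_\W$ is a bijection. In particular, $\G\eta=\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functionals minimized on $\V$ only at $v$ form a nonempty open set; choose one with rationally independent coefficients. {\bf Part 1} follows by induction on $d$, because $x_{m+(d+1)v}$ enters $\g(\G^d(x)_{m+\V})$ only through $\G^d(x)_{m+v}$. For {\bf Part 2}, solve for the coordinates in decreasing order of $\zeta$.
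\end{proof}

For the rest of this section, $\G$ is bipermutative and $\mu$ has finite energy, with constant $\epsilon$. Composing $\G$ with a shift does not change $\G^t\mu$, so we assume that the two permutative extreme points are $0$ and $v\neq0$. Let $\xi$ and $\zeta$ be the functionals that Lemma \ref{L:triangular} attaches to $0$ and $v$, respectively. Note that $\zeta(v)<0$. Define the half-cubes
\[
\PP_r=\{w\in\M\ ;\ |w|\le r,\ \xi(w)>0\},\qquad
\PP'_r=\{w\in\M\ ;\ |w|\le r,\ \zeta(w)>0\}.
\]
Let $x^0$ have law $\mu$, and let $x^t=\G^t(x^0)$. The {\bf deficiency} at time $t$ and scale $r$ is
\[
\delta_t(r)\ =\ \log q-H\big(x^t_0\mid x^t_{\PP_r}\big)\ \in\ [0,\log q].
\]
Define $\delta'_t(r)$ in the same way, using $\PP'_r$.

\begin{lemma}\label{L:basic}\
\begin{enumerate}
\item If $d\ge0$ and $s\ge r+\rho d$, then $\delta_{t+d}(r)\le\delta_t(s)$.
\item If $\W\subset\PP_r$, then $\Prob[x_0^t=b\mid x^t_\W]\ge\epsilon$ for all $b\in\B$ and all $t$.
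\item If $n\ge2r$, then
\[
(n-2r)^D\,\delta_t(r)\ \le\ n^D\log q-H(x^t_{\K_n})\ \le\ n^D\,\delta_t(n),
\]
and the same holds with $\delta'$ in place of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:triangular}, $x^t_{\PP_s}$ determines $x^{t+d}_{\PP_r}$, and also determines a permutation $\pi$ of $\B$ with $x^{t+d}_0=\pi(x^t_0)$. Hence
\[
H(x_0^{t+d}\mid x^{t+d}_{\PP_r})\ \ge\ H(x_0^{t+d}\mid x^t_{\PP_s})\ =\ H(x^t_0\mid x^t_{\PP_s}),
\]
which is {\bf Part 1}. The same observation, applied between times $0$ and $t$, gives {\bf Part 2}.

For {\bf Part 3}, expand $H(x^t_{\K_n})$ by the chain rule, in decreasing order of $\xi$. The site $i$ is conditioned on a subset of $i+\PP_n$. This subset contains $i+\PP_r$ whenever $i+[-r,r]^D$ lies within the cube, which happens for $(n-2r)^D$ sites. Use $\zeta$ instead of $\xi$ for $\delta'$.
\end{proof}

By {\bf Part 1}, the deficiency at a large scale bounds the small-scale deficiency at all nearby later times. The next result says that two well separated times cannot both come close to this bound.

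\begin{prop}\label{P:two.times}
Let $\gamma=(\epsilon/8q)^2$. There is an integer $R>6\rho$, depending only on $q$, $\epsilon$ and $\V$, so that for all $t\ge0$, $\ell\ge1$ and $d\ge R\ell$,
\[
\min\big\{\delta_t(\ell),\ \delta_{t+d}(\ell)\big\}\ \le\ (1-\gamma)\,\delta_t(Rd).
\]
\end{prop}

\begin{proof}
Choose an integer $K\ge3$, and then $R>\max\{K,6\rho\}$, so large that
\begin{equation}\label{E:constants}
\Big(1-\frac2K\Big)^{-D}\Big(1-\frac{6\rho}{R}\Big)^{-D}\le\ 1+\gamma
\qquad\mbox{and}\qquad
K\max_{|w|\le1}|\zeta(w)|\ <\ R\,|\zeta(v)|.
\end{equation}
Write $x=x^t$, $z=x^{t+d}$ and $\Delta=\delta_t(Rd)$. Suppose that $\delta_t(\ell)$ and $\delta_{t+d}(\ell)$ both exceed $(1-\gamma)\Delta$. Since $\delta_t(\ell)\le\Delta$, this forces $\Delta>0$. We will show that $z$ is nearly independent of $x$ near the origin, and yet that the two share an observable which is far from constant.

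\medskip\noindent{\em Step 1: Near independence.}
Let $n=K\ell\le d$ and $\K=\K_n$. Fix $i\in\K$. For $j\in\K$, the second condition in (\ref{E:constants}) gives $\zeta(j)>\zeta(i+dv)$. So, by Lemma \ref{L:triangular}, the restriction of $x$ to $i+dv+\PP'_{3\rho d}$ determines $x_\K$. It also determines every $z_j$ with $j\in\K$ and $\zeta(j)>\zeta(i)$. Given this restriction, $z_i$ is a bijective function of $x_{i+dv}$. The chain rule, in decreasing order of $\zeta$, now yields
\[
H(z_\K\mid x_\K)\ \ge\ n^D\big(\log q-\delta'_t(3\rho d)\big).
\]
{\bf Part 3} of Lemma \ref{L:basic}, applied to $x$ on $\K_{Rd}$ and to $z$ on $\K$, gives
\[
\delta'_t(3\rho d)\le\Big(1-\frac{6\rho}R\Big)^{-D}\Delta,
\qquad
H(z_\K)\le n^D\log q-(n-2\ell)^D(1-\gamma)\Delta.
\]
Combining these with (\ref{E:constants}), we get $I(x_\K;z_\K)\le(n-2\ell)^D\cdot2\gamma\Delta$. On the other hand,
\[
I(x_\K;z_\K)\ =\ \sum_{i\in\K}I\big(x_i\,;\,z_\K\ \big|\ x_j:\ j\in\K,\ \xi(j)>\xi(i)\big).
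\]
Among the $(n-2\ell)^D$ sites $i$ with $i+[-\ell,\ell]^D$ within the cube, one therefore contributes at most $2\gamma\Delta$. Translating it to the origin, we obtain a set $\W$, with $\PP_\ell\subset\W\subset\PP_n$, so that
\begin{equation}\label{E:indep}
I\big(x_0\,;\,(z_0,z_{\PP_\ell})\ \big|\ x_\W\big)\ \le\ 2\gamma\Delta.
\end{equation}

\noindent{\em Step 2: A shared observable.}
Define random probability vectors on $\B$ by
\[
p(b)=\Prob[x_0=b\mid x_{\PP_\ell}],\quad
p'(b)=\Prob[z_0=b\mid z_{\PP_\ell}],\quad
\bar p(b)=\Prob[x_0=b\mid x_{\PP_{Rd}}].
\]
We have $z_0=\pi(x_0)$, where the permutation $\pi$ and the vectors $p,p'$ are all determined by $x_{\PP_{Rd}}$. Thus
\begin{align*}
\E\,\KL(\bar p\,\|\,p)&=H(x_0\mid x_{\PP_\ell})-H(x_0\mid x_{\PP_{Rd}})=\Delta-\delta_t(\ell)<\gamma\Delta,\\
\E\,\KL(\bar p\,\|\,p'\circ\pi)&=H(z_0\mid z_{\PP_\ell})-H(x_0\mid x_{\PP_{Rd}})=\Delta-\delta_{t+d}(\ell)<\gamma\Delta.
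\end{align*}
Let $Y=p(x_0)$ and $Y'=p'(z_0)$. Two probability vectors differ in each entry by at most half their $\ell^1$ distance. So, by Pinsker's inequality, $Y$ and $Y'$ are each within $\sqrt{\gamma\Delta/2}$ of $\bar p(x_0)$ in $L^2$. Hence
\begin{equation}\label{E:shared}
\|Y-Y'\|_2\ \le\ \sqrt{2\gamma\Delta}.
\end{equation}

\noindent{\em Step 3: Contradiction.}
Let $s=\max_b p(b)-\min_b p(b)$, which is a function of $x_\W$. The relative entropy of $p$ from the uniform vector is at most $q\sum_b(p(b)-1/q)^2\le q^2s^2$, and its expectation is $\delta_t(\ell)$. Thus
\begin{equation}\label{E:spread}
\|s\|_2\ \ge\ \sqrt{(1-\gamma)\Delta}\,/\,q.
\end{equation}
Let $\widetilde Y=Y-\E[Y\mid x_\W]$, so that $|\widetilde Y|\le s$. By {\bf Part 2} of Lemma \ref{L:basic}, given $x_\W$, the variable $Y$ takes each of the values $\max p$ and $\min p$ with probability at least $\epsilon$. Hence $\E\,\widetilde Y^2\ge\frac\epsilon2\|s\|_2^2$.

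Given $x_\W$, the variable $\widetilde Y$ is a function of $x_0$ with mean zero, while $Y'\in[0,1]$ is a function of $(z_0,z_{\PP_\ell})$. Let $J$ be the mutual information of $x_0$ and $(z_0,z_{\PP_\ell})$ under this conditional law. Pinsker's inequality gives $|\E[\widetilde YY'\mid x_\W]|\le s\sqrt{2J}$, and (\ref{E:indep}) says that $\E J\le2\gamma\Delta$. By (\ref{E:shared}) and the Cauchy--Schwarz inequality,
\[
\frac\epsilon2\|s\|_2^2\ \le\ \E\,\widetilde Y^2\ =\ \E\,\widetilde Y(Y-Y')+\E\,\widetilde YY'\ \le\ \|s\|_2\,(\sqrt2+2)\sqrt{\gamma\Delta}.
\]
With (\ref{E:spread}) and $\sqrt\gamma=\epsilon/8q$, this becomes $4\sqrt{1-\gamma}\le2+\sqrt2$. That is false, because $\gamma<1/100$.
\end{proof}

\section{Convergence of Measures}\label{S:measure}

\begin{thm}\label{T:sparse}
Let $\G$ be a bipermutative CA on $\B^{\Z^D}$, and let $\mu$ have finite energy. There are $c,C>0$, depending only on $q$, $\epsilon$ and $\V$, so that for every interval $\I\subset\N$ of length $N\ge2$, every $k\ge1$ and every $\theta\in(0,1)$:
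\begin{enumerate}
\item $\displaystyle\frac1N\sum_{t\in\I}\dist_t(k)\ \le\ C\,k^D\,N^{-c}$.
\item $\displaystyle\mathrm{card}\,\{t\in\I\ ;\ \dist_t(k)>\theta\}\ \le\ (C\log N)^{C\log(2k/\theta)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Keep the notation of \S\ref{S:entropy}. By Pinsker's inequality and {\bf Part 3} of Lemma \ref{L:basic},
\begin{equation}\label{E:pinsker}
\dist_t(k)^2\ \le\ k^D\,\delta_t(k).
\end{equation}
Let $S=R+\rho$, and let $M\ge2RS$ be a power of $2$. To an interval $\I=[a,a+N)$ assign the number $\Phi(\I)=\delta_a(SN)\le\log q$. {\bf Part 1} of Lemma \ref{L:basic} shows that
\begin{itemize}
\item[(i)] $\delta_t(k)\le\Phi(\I)$ whenever $t\in\I$ and $k\le N$;
\item[(ii)] $\Phi(\I')\le\Phi(\I)$ for every interval $\I'\subset\I$ of length at most $N/2$.
\end{itemize}
If $M$ divides $N$, cut $\I$ into $M$ equal intervals, its {\bf children}. Call a child $\I'$ {\bf heavy} if $\Phi(\I')>(1-\gamma)\Phi(\I)$. We claim that
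\begin{itemize}
\item[(iii)] the heavy children all lie among some $M/2$ consecutive children.
\end{itemize}
If not, two heavy children begin at times $t$ and $t+d$, with $N/2\le d\le N$. Let $\ell=SN/M$. Then $R\ell\le d$, and $\delta_t(Rd)\le\delta_a(RN+\rho N)=\Phi(\I)$. So both $\delta_t(\ell)$ and $\delta_{t+d}(\ell)$ exceed $(1-\gamma)\delta_t(Rd)$, contrary to Proposition \ref{P:two.times}.

\medskip

{\bf Part 1:} By (ii) and (iii), the average of $\Phi$ over the children of $\I$ is at most $(1-\gamma/2)\Phi(\I)$. Iterate this and apply (i): the average of $\delta_t(k)$ over any interval of length $kM^j$ is at most $(1-\gamma/2)^j\log q$. Define $c\in(0,\frac12)$ by $M^{-2c}=1-\gamma/2$. An interval of length $N\ge k$ lies in one of length $kM^j\le MN$, so
\[
\frac1N\sum_{t\in\I}\delta_t(k)\ \le\ M\,(k/N)^{2c}\log q.
\]
This is trivially true for $N<k$ as well. Now use (\ref{E:pinsker}) and the Cauchy--Schwarz inequality.

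\medskip

{\bf Part 2:} Let $\theta'=\theta^2/k^D$. By (\ref{E:pinsker}), it suffices to count times with $\delta_t(k)>\theta'$. Let $X(m,j)$ be the largest number of such times in an interval $\I$ of length $k2^m$ with $\Phi(\I)\le(1-\gamma)^{-j}\theta'$. Then $X(m,0)=0$ by (i), and $X(m,j)\le kM$ if $2^m<M$.

In all other cases, (iii) divides $\I$ into one interval of half the length, together with $M/2$ children which are not heavy. By (ii),
\[
X(m,j)\ \le\ X(m-1,j)+\frac M2\,X(m-\log_2M,\ j-1).
\]
Induction on $m$ gives $X(m,j)\le kM(1+Mm)^j$. If $j=\lceil\gamma^{-1}\log(q/\theta')\rceil$, then $(1-\gamma)^{-j}\theta'\ge q$, so the condition on $\Phi$ holds for every interval. Take this $j$, and $m=\lceil\log_2N\rceil$. Since $j=O(\log(2k/\theta))$, the result follows.
\end{proof}

\begin{cor}\label{C:sequences}
Let $\G$ and $\mu$ be as above, and let $t_1<t_2<\cdots$ be times with $\log\log t_n=o(\log n)$. Then
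\[
\mathrm{wk}^*\!\!\lim_{N\to\infty}\ \frac1N\sum_{n=1}^N\G^{t_n}\mu\ =\ \eta.
\]
In particular, this holds along all times, along the primes, and along the values of any nonconstant integer polynomial with positive leading coefficient.
\end{cor}

\begin{proof}
For fixed $k$ and $\theta$, at most $(\log t_N)^{O(1)}=N^{o(1)}$ of the times $t_1,\ldots,t_N$ are exceptional.
\end{proof}

\begin{example}\label{X:sharp}
Let $\B=\Z_{/2}$ and $\g(x_0,x_1)=x_0+x_1$, and let $\mu$ be Bernoulli with $\int(-1)^{x_0}d\mu=\beta\in(0,1)$. If $t$ has exactly $r$ ones in binary, then $2^r$ of the coefficients $\binom tj$ are odd, so $\int(-1)^{x_0}\,d\G^t\mu=\beta^{2^r}$. There are $\binom mr$ such times below $2^m$. Thus {\bf Part 2} of Theorem \ref{T:sparse} cannot hold with an exponent independent of $\theta$. Listing these times in order gives a sequence with $\log\log t_n\sim\frac1r\log n$, along which Corollary \ref{C:sequences} fails. So its growth condition cannot be weakened to $\log\log t_n\le\lambda\log n$ (for large $n$) for any $\lambda>0$.
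\end{example}

The rate in Theorem \ref{T:sparse} also controls individual orbits. Call a function on $\B^\M$ {\bf local} if it depends on finitely many coordinates.

\begin{cor}\label{C:orbits}
Let $\G$ and $\mu$ be as above. There is $c'>0$ so that, for $\mu$-almost every $x$ and every local function $f$,
\[
\frac1N\sum_{t=0}^{N-1}f(\G^tx)\ =\ \int f\,d\eta\ +\ O_{f,x}(N^{-c'}).
\]
\end{cor}

\begin{proof}
Here we do not compose $\G$ with a shift. The local functions form a space of countable dimension, so it suffices to treat one real $f$. Assume that $f$ depends on a cube of side $k$ and that $\int f\,d\eta=0$. One of the two permutative extreme points is nonzero. So, by {\bf Part 2} of Lemma \ref{L:triangular}, $f$ and $f\circ\G^s$ are independent under $\eta$ for $s\ge k$.

Hence $h=\frac1L\sum_{s<L}f\circ\G^s$ satisfies $\int h^2\,d\eta=O(1/L)$, and $h$ depends on a cube of side $O(L)$. The average $A_N=\frac1N\sum_{t<N}f\circ\G^t$ differs from $\frac1N\sum_{t<N}h\circ\G^t$ by $O(L/N)$. Thus Theorem \ref{T:sparse} gives
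\[
\int A_N^2\,d\mu\ =\ O\big(L^{-1}+L^DN^{-c}+L^2N^{-2}\big).
\]
With $c_1=c/(D+1)$ and $L=\lceil N^{c_1}\rceil$, this is $O(N^{-c_1})$. Let $u=\lceil4/c_1\rceil$ and $N_j=j^u$. By the Borel--Cantelli lemma, $A_{N_j}=O(1/j)$ almost surely. Finally, $A_N-A_{N_j}=O(1/j)$ for $N_j\le N<N_{j+1}$, so we may take $c'=1/u$.
\end{proof}

\section{Structure Theory}\label{S:structure}

From now on $D=1$. After composing with a shift, we may take $\V=\{0,\ldots,r\}$. Group the coordinates into blocks of length $r$. By {\bf Part 2} of Lemma \ref{L:triangular}, a bipermutative CA then becomes a quasigroup CA on the alphabet of blocks. So throughout this section we assume that $\G(x)_i=x_i*x_{i+1}$, where $(\B,*)$ is a quasigroup.

In \S\ref{S:rectangles} we express a late observation as a function of two independent words. In \S\ref{S:connections} we define an algebraic property, rigidity, and verify it in examples. In \S\ref{S:decorrelation} we show that, for a rigid quasigroup, the observation is almost orthogonal to every product of a function of one word with a function of the other.

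\subsection{Rectangles}\label{S:rectangles}

For $b\in\B$ and $\alpha\in\B^n$, define $b\cdot\alpha\in\B^n$ recursively, by letting $b$ fix the empty word and setting
\begin{equation}\label{E:action}
b\cdot(a\alpha)\ =\ c\,(c\cdot\alpha),\qquad\mbox{where } c=b*a.
\end{equation}
The map $\alpha\mapsto b\cdot\alpha$ is a bijection, and the first $j$ letters of $b\cdot\alpha$ depend only on the first $j$ letters of $\alpha$. For $\beta\in\B^m$, let $\beta\cdot\alpha=\beta_m\cdot(\cdots(\beta_1\cdot\alpha))$. In a space-time diagram, $\alpha$ and $\beta$ are adjacent sides of a light-like rectangle, and $\beta\cdot\alpha$ is the side opposite $\alpha$.

For $y=(y_0,\ldots,y_{k-1})$, let $\widehat y=(y_0,\G(y)_0,\ldots,\G^{k-1}(y)_0)$. This defines a bijection of $\B^k$. Given $f:\B^k\to\R$ and $n\ge k$, define $f_n:\B^n\to\R$ by $f_n(\alpha)=f(y)$, where $\widehat y$ consists of the last $k$ letters of $\alpha$. We also regard $f$ as a function of the coordinates $[0,k)$ of $\B^\Z$.

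\begin{lemma}\label{L:cut}\
\begin{enumerate}
\item Let $1\le m\le m'\le t$ and $n=t+k-m'$, and fix $x_{[m,m')}$. There are bijections $x_{[0,m)}\mapsto\beta\in\B^m$ and $x_{[m',t+k)}\mapsto\alpha\in\B^n$ so that $f(\G^tx)=f_n(\beta\cdot\alpha)$.
\item For each $\alpha\in\B^n$, the map $\beta\mapsto\beta\cdot\alpha$ is a bijection of $\B^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le j$, let $z(i,j)=\G^{j-i}(x)_i$. This depends on $x_{[i,j]}$, is bijective in $x_i$ and in $x_j$, and satisfies $z(i,j)=z(i,j-1)*z(i+1,j)$ when $i<j$. Let
\[
\alpha=\big(z(m,m'),\ldots,z(m,t+k-1)\big),\quad
\beta=\big(z(m-1,m'-1),\ldots,z(0,m'-1)\big).
\]
Then $\beta\cdot\alpha=(z(0,m'),\ldots,z(0,t+k-1))$, whose last $k$ letters are $\widehat y$ for $y=\G^t(x)_{[0,k)}$. This proves {\bf Part 1}. For {\bf Part 2}, take $m=m'=t=k=n$ and apply {\bf Part 2} of Lemma \ref{L:triangular}.
\end{proof}

Let $\cH_n$ be the real $L^2$ space of the uniform probability measure on $\B^n$. For $n\ge k$ and $m\ge1$, define
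\[
\kappa_f(n,m)\ =\ \sup\big|\E_{\alpha,\beta}\ \phi(\alpha)\,\psi(\beta)\,f_n(\beta\cdot\alpha)\big|,
\]
where $\alpha\in\B^n$ and $\beta\in\B^m$ are independent and uniform, and $\phi\in\cH_n$, $\psi\in\cH_m$ range over unit vectors.

This quantity is nonincreasing in both $n$ and $m$. Indeed, fixing the first letter of $\beta$ leaves the same kernel with $m$ reduced by one and $\alpha$ permuted. By (\ref{E:action}), fixing the first letter of $\alpha$ leaves the same kernel with $n$ reduced by one and $\beta$ permuted. In either case, average over the fixed letter and use the Cauchy--Schwarz inequality.

\subsection{Connections}\label{S:connections}

A {\bf connection} of width $L$ consists of finite-dimensional real vector spaces $V_{n,m}$, for $0\le n\le L$ and $m\in\Z$, together with isomorphisms
\[
\sL_b:V_{n,m}\to V_{n,m+1}\qquad\mbox{and}\qquad\sR_a:V_{n+1,m}\to V_{n,m}\qquad(a,b\in\B),
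\]
so that, on each $V_{n+1,m}$,
\begin{equation}\label{E:flat}
\sR_a\,\sL_b\ =\ \sL_{b*a}\,\sR_{b*a}\qquad\mbox{for all } a,b\in\B.
\end{equation}
We call the quasigroup, and its CA, {\bf rigid} if there is $L\ge1$ with the following property: every connection of width $L$ has a column $n$ such that, for each $m$, the map $\sL_b:V_{n,m}\to V_{n,m+1}$ does not depend on $b$.

A {\bf group image} of $(\B,*)$ is a triple of maps $\theta_1,\theta_2,\theta_3$ from $\B$ to a group, with $\theta_3(b*a)=\theta_1(b)\theta_2(a)$. It is {\bf trivial} if $\theta_1$ is constant. A group is {\bf perfect} if it equals its commutator subgroup.

\begin{prop}\label{P:rigid}
The following are rigid.
\begin{enumerate}
\item Any quasigroup whose group images are all trivial. The proportion of Latin squares of order $q$ with this property tends to $1$ as $q\to\infty$.
\item Any finite perfect group.
\item The CA of Example \ref{X:basic}(c), whenever $g$ is not linear.
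\end{enumerate}
\end{prop}

\begin{proof}
{\bf Part 1:} Take $L=1$, and choose bases. Inverting (\ref{E:flat}) on $V_{1,m}$ gives a group image with $\theta_1(b)=\sL_b^{-1}$. So $\sL_b$ does not depend on $b$.

Now suppose there is a nontrivial group image. Multiplying by constants, we may assume that $\theta_1$ and $\theta_2$ both take the value $1$. Then all three maps have the same range, which is a group of some order $j\ge2$, and all their fibres have $q/j$ elements. So the Latin square is made of $j^2$ Latin subsquares of order $q/j$. Let $\Lambda(n)$ be the number of Latin squares of order $n$. There are at most $(j!)^{\log_2j}$ groups of order $j$, so there are at most $e^{o(q^2)}\Lambda(q/j)^{j^2}$ such squares. We have $\Lambda(n)=((1+o(1))n/e^2)^{n^2}$ \cite[Chapter 17]{vLW}. Use this for $j\le7$, and use $\Lambda(n)\le n^{n^2}$ for $j\ge8>e^2$. In both cases the count is smaller than $\Lambda(q)$ by a factor exponential in $q^2$.

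\medskip

For the other two parts, take $L=3$. In both there is a group image given by {\em bijections} $\theta_i:\B\to\Gamma$, and an element $e\in\B$ with $e*e=e$ and $\theta_i(e)=1$. By (\ref{E:flat}), $\sR_e$ and $\sL_e$ commute. So we can identify all the $V_{n,m}$ with one space $V$, in such a way that every $\sR_e$ and $\sL_e$ is the identity.

For $n=0,1,2$, define $h_{n,m}:\Gamma\to\mathrm{GL}(V)$ by letting $h_{n,m}(\theta_3c)$ be the map $\sL_c\sR_c$ on $V_{n+1,m}$. Setting $a=e$ or $b=e$ in (\ref{E:flat}) gives
\[
\sL_b=h_{n,m}(\theta_1b)\ \mbox{ on } V_{n+1,m},\qquad
\sR_a=h_{n,m}(\theta_2a)\ \mbox{ on } V_{n+1,m+1}.
\]
Thus (\ref{E:flat}) says that $h_{n,m}$ is an antihomomorphism. The definition of $h_{n,m}$ now reads
\begin{equation}\label{E:pascal}
h_{n,m}(\theta_3c)\ =\ h_{n-1,m}(\theta_1c)\ h_{n,m-1}(\theta_2c)\qquad(n=1,2).
\end{equation}
It suffices to show that every $h_{1,m}$ is trivial.

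\medskip

{\bf Part 2:} Here $\Gamma=\B$ and each $\theta_i$ is the identity. Let $A=h_{0,m+1}$, $B=h_{1,m}$ and $C=h_{2,m-1}$. By (\ref{E:pascal}), the pointwise products $AB$, $BC$ and $(AB)(BC)$ are antihomomorphisms. If a pointwise product of two antihomomorphisms is an antihomomorphism, then their images commute. So the image of $B$ commutes with those of $A$ and $C$, and
\[
A(x)B(x)\,B(y)C(y)\ =\ B(y)C(y)\,A(x)B(x)\qquad\mbox{for all } x,y\in\Gamma.
\]
Rearranging gives
\[
B(x)^{-1}B(y)^{-1}B(x)B(y)\ =\ C(y)A(x)C(y)^{-1}A(x)^{-1}.
\]
The right side commutes with the image of $B$. So all commutators in the perfect group $B(\Gamma)$ are central, and this group is trivial.

\medskip

{\bf Part 3:} Blocks have length $2$, and $\Gamma=(\Z_{/p})^2$. We take $e=(0,0)$, and
\[
\theta_1(x,y)=(x+g(y),\,y),\qquad\theta_2(x,y)=(x,\,y+g(x)),\qquad\theta_3(x,y)=(x,y).
\]
Write (\ref{E:pascal}) as $h(x,y)=h'(x+g(y),y)\,h''(x,y+g(x))$. Then
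\[
h(x,0)=h'(x,0)\,h''(x,g(x)),\qquad h(0,y)=h'(g(y),y)\,h''(0,y).
\]
The identity $h(x,y)=h(x,0)h(0,y)$ now shows that $h''(x,g(x))$ commutes with $h'(g(y),y)$. Since $g$ is not linear, the vectors $(x,g(x))$ span $\Gamma$, as do the vectors $(g(y),y)$. So the images of $h'$ and $h''$ generate an abelian group, which contains the image of $h$.

It follows that $x\mapsto h''(x,g(x))$ is a homomorphism. Thus $h''(0,\,g(x)-xg(1))=1$ for all $x$, and hence $h''(0,1)=1$. By symmetry, $h'(1,0)=1$. The map $h_{1,m}$ occurs as $h''$ in the equation for $h_{1,m+1}$, and as $h'$ in the equation for $h_{2,m}$. So it is trivial.
\end{proof}

\subsection{Decorrelation}\label{S:decorrelation}

\begin{thm}\label{T:decorrelation}
If $(\B,*)$ is rigid and $f:\B^k\to\R$ has mean zero, then $\kappa_f(n,m)\to0$ as $\min\{n,m\}\to\infty$.
\end{thm}

\begin{proof}
Suppose not. By monotonicity, there is $\kappa>0$ with $\kappa_f(n,m)\ge\kappa$ for all $n$ and $m$. We will construct a connection inside the spaces $\cH_n$.

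Define $\sL_b:\cH_n\to\cH_n$ and $\sR_a:\cH_{n+1}\to\cH_n$ by
\[
(\sL_b\phi)(\alpha)=\phi(b\cdot\alpha),\qquad(\sR_a\phi)(\alpha)=\phi(a\alpha).
\]
Each $\sL_b$ is orthogonal and has finite order, and (\ref{E:flat}) holds because of (\ref{E:action}). For $n\ge k$, let $\cH_n^0$ be the space of functions whose average over the last $k$ letters vanishes identically. Then $f_n\in\cH^0_n$, and $\sL_b\cH_n^0=\cH^0_n$, and $\sR_a\cH^0_{n+1}\subset\cH^0_n$.

A {\bf family} of level $n$ is a sequence $(V_m)_{m\in\Z}$ of nonzero subspaces of $\cH_n^0$, with $\sL_bV_m=V_{m+1}$ for all $b$ and $m$. Its members have a common dimension.

\medskip\noindent{\em Step 1: At every level there is a family of dimension at most $d=\lfloor\|f\|_2^2/\kappa^2\rfloor$.}
Fix $n$. For $\beta\in\B^m$, let $\sL_\beta=\sL_{\beta_1}\cdots\sL_{\beta_m}$, so that $(\sL_\beta\phi)(\alpha)=\phi(\beta\cdot\alpha)$. Define positive operators on $\cH_n^0$ by
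\[
\sA_m\phi\ =\ \E_{\beta\in\B^m}\ \langle\phi,\sL_\beta f_n\rangle\,\sL_\beta f_n .
\]
Then $\sA_m$ has trace $\|f\|_2^2$ and norm $\kappa_f(n,m)^2\ge\kappa^2$. Also $\sA_{m+1}=\sT\sA_m$, where $\sT\sA=\E_b\,\sL_b\sA\sL_b^{-1}$. The Hilbert--Schmidt norms of the $\sA_m$ are therefore nonincreasing.

Let $\sA$ be a limit point of $(\sA_m)$. All the operators $\sT^m\sA$ have the same Hilbert--Schmidt norm. By strict convexity, $\sL_b(\sT^m\sA)\sL_b^{-1}=\sT^{m+1}\sA$ for every $b$. Let $V_m$ be the top eigenspace of $\sT^m\sA$. Then $\sL_bV_m=V_{m+1}$, and comparing trace with norm gives $\dim V_m\le d$. Since $\sL_b$ has finite order, the sequence $V_m$ is periodic, so it extends to $m\in\Z$.

\medskip\noindent{\em Step 2: Families descend.}
Let $(V_{n+1,m})_m$ be a family of level $n+1$, where $n\ge k$. Given $a,c\in\B$, choose $b$ with $b*a=c$. Then (\ref{E:flat}) gives
\[
\sR_aV_{n+1,m+1}\ =\ \sL_c\,\sR_cV_{n+1,m}.
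\]
The right side does not involve $a$. So $V_{n,m}:=\sR_aV_{n+1,m}$ is independent of $a$, and $\sL_cV_{n,m}=V_{n,m+1}$ for all $c$. These spaces are nonzero, because a function killed by every $\sR_a$ is zero. Thus they form a family of level $n$, and its dimension is no larger.

\medskip\noindent{\em Step 3: Contradiction.}
Let $L$ be the width in the definition of rigidity. Start with the family from Step 1 at level $k+Ld$, and descend to level $k$. The dimensions are monotone and lie between $1$ and $d$, so they are constant on some $L+1$ consecutive levels. Between these levels the surjections $\sR_a$ are isomorphisms, and we have a connection of width $L$.

By rigidity, there is a level $n$ at which the restriction of $\sL_b$ to each $V_{n,m}$ is independent of $b$. If $\phi\in V_{n,0}$, then $\phi(\beta\cdot\alpha)$ is independent of $\beta\in\B^n$. By {\bf Part 2} of Lemma \ref{L:cut}, $\phi$ is constant. But $\phi\in\cH_n^0$, so $\phi=0$, contradicting $V_{n,0}\ne0$.
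\end{proof}

\section{Convergence at All Times}\label{S:all}

Let $(x_i,\omega_i)_{i\in\Z}$ be independent and identically distributed pairs. Suppose that $x_i$ is uniform on $\B$, and that $\Prob[x_i=b\mid\omega_i]\ge\epsilon>0$ for all $b$. The conditional law $\mu_\omega$ of $x$ given $\omega$ is an inhomogeneous product measure, which we call a {\bf random Bernoulli measure}. For example, let $\omega$ be a uniformly random configuration, and obtain $x$ by resampling each site of $\omega$ with some small probability. Then $\mu_\omega$ is singular to $\eta$, and its entropy per site can be arbitrarily small.

We say $\G$ is {\bf jointly mixing of all orders} if, for all $r$ and all local functions $f^{(1)},\ldots,f^{(r)}$,
\[
\int\prod_{l=1}^rf^{(l)}\circ\sigma^{i_l}\G^{t_l}\,d\eta\ \longrightarrow\ \prod_{l=1}^r\int f^{(l)}\,d\eta
\]
as the mutual distances between the points $(i_l,t_l)\in\Z\times\N$ tend to infinity. Ledrappier \cite{Ledrappier} observed that this fails for addition mod $2$.

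\begin{thm}\label{T:all}
Let $\G$ be a rigid bipermutative CA on $\B^\Z$.
\begin{enumerate}
\item For every random Bernoulli measure $\mu_\omega$ and every local function $f$,
\[
\lim_{t\to\infty}\ \E_\omega\left|\int f\,d\G^t\mu_\omega-\int f\,d\eta\right|^2\ =\ 0.
\]
\item $\G$ is jointly mixing of all orders.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements survive composition with a shift and the passage to blocks. For {\bf Part 1} this is because $(x,\omega)$ is stationary, and blocks are again independent. For {\bf Part 2}, absorb the residue of each shift, modulo the block length, into $f^{(l)}$. So we may assume $\G$ is as in \S\ref{S:structure}, and that all functions are real and depend on the coordinates $[0,k)$.

\medskip

{\bf Part 1:} Assume $\int f\,d\eta=0$, and let $F=f\circ\G^t$. Take the orthogonal decomposition $F=\sum_SF_S$ in $L^2(\eta)$, over subsets $S\subset[0,t+k)$. Here $F_S$ depends only on $x_S$ and has mean zero in each of these coordinates.

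The law of $x_0$ given $\omega_0$ is a mixture of the uniform law, with weight $q\epsilon$, and another random law whose mean is uniform. So if $\phi(x_0)$ has mean zero, then $\E[\phi(x_0)\mid\omega_0]$ has mean zero and norm at most $(1-q\epsilon)\|\phi\|_2$. Taking tensor products,
\begin{equation}\label{E:noise}
\E_\omega\left|\int F\,d\mu_\omega\right|^2\ \le\ \sum_S(1-q\epsilon)^{2|S|}\,\|F_S\|_2^2.
\end{equation}

Let $0\le L'<L$, with $L\ge k$ and $t\ge2L$. The sum of $\|F_S\|_2^2$ over all $S$ disjoint from $[L',L)$ is the squared norm of $\E[F\mid x_{[0,L')},\,x_{[L,t+k)}]$. Expand this in an orthonormal basis of the functions of $x_{[0,L')}$. There are $q^{L'}$ coefficients, each a function of $x_{[L,t+k)}$. By Lemma \ref{L:cut}, with $m=m'=L$, each has norm at most $\kappa_f(t+k-L,L)\le\kappa_f(L,L)$. Hence
\[
\sum_{S\cap[L',L)=\emptyset}\|F_S\|_2^2\ \le\ q^{L'}\kappa_f(L,L)^2.
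\]
Given $J$, use Theorem \ref{T:decorrelation} to choose $0=L_0<L_1<\cdots<L_J$, with $L_1\ge k$, so that $q^{L_{j-1}}\kappa_f(L_j,L_j)^2\le J^{-2}$ for each $j\ge1$. A set $S$ which meets every interval $[L_{j-1},L_j)$ has at least $J$ elements. So, for all $t\ge2L_J$, the right side of (\ref{E:noise}) is at most $(1-q\epsilon)^{2J}\|f\|_2^2+1/J$. Now let $J\to\infty$.

\medskip

{\bf Part 2:} Relabel so that $t=t_1$ is the largest time, and shift so that $i_1=0$. By induction on $r$, it suffices to show that the integral is small when $f=f^{(1)}$ has mean zero. Fix $L\ge k$. The $l$th factor depends on the interval $[i_l,\,i_l+t_l+k)$. If $t\le2L$, these intervals are disjoint once the points are far enough apart, and the integral is zero.

Suppose $t>2L$. For $l\neq1$, the numbers $i_l$ and $t-i_l-t_l$ have nonnegative sum, and one of them is large in absolute value. So one of them is at least $L$. Thus the $l$th interval misses either the first $L$ sites or the last $L$ sites of $[0,t+k)$. Fix all coordinates other than these $2L$. The factors with $l\neq1$ then multiply to a function of the first $L$ sites times a function of the last $L$ sites. By Lemma \ref{L:cut}, the integral is at most $\kappa_f(L,L)\prod_{l\ne1}\|f^{(l)}\|_\infty$ in absolute value. Now let $L\to\infty$.
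\end{proof}

\begin{cor}\label{C:perfect}
Let $\G$ be nearest-neighbour multiplication on a finite group $\B$. The following are equivalent:
\begin{enumerate}
\item $\B$ is perfect.
\item $\G^t\mu_\omega\to\eta$ in probability as $t\to\infty$, for every random Bernoulli measure.
\item $\G$ is jointly mixing of all orders.
\end{enumerate}
For the CA of Example \ref{X:basic}(c), statements 2 and 3 are each equivalent to the nonlinearity of $g$.
\end{cor}

\begin{proof}
Sufficiency follows from Proposition \ref{P:rigid} and Theorem \ref{T:all}. If $\B$ is not perfect, it has a one-dimensional character $\chi$ of some prime order $p$. Then $\chi(\G^t(x)_0)=\chi(x_0)\chi(x_t)$ whenever $t$ is a power of $p$, which contradicts statement 3. If $x$ is obtained from a uniform $\omega$ by resampling each site with probability $1/2$, then $|\int\chi(x_0)\,d\G^t\mu_\omega|=1/4$ at these times, which contradicts statement 2. If $g$ is linear, argue in the same way from the identity $\G^t(x)_0=x_{-t}+g(x_0)+x_t$, valid when $t$ is a power of $p$.
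\end{proof}

\begin{example}\label{X:product}
Theorem \ref{T:all} also applies to some stationary measures. Let $\G$ be rigid, and let $\mathfrak H$ be any bipermutative CA on $\mathcal C^\Z$. Let $\mu$ be a Bernoulli measure of full support on $(\B\times\mathcal C)^\Z$, whose marginals on $\B$ and on $\mathcal C$ are both uniform. Take $\omega$ to be the second component. By {\bf Part 1}, $\G^t(x)$ is asymptotically uniform and independent of $\omega$, while $\mathfrak H^t(\omega)$ is uniform. So $(\G\times\mathfrak H)^t\mu$ converges to the uniform measure along all times. For instance, multiplication on the group $A_5\times A_5$ randomizes every such $\mu$ with no exceptional times.
\end{example}

\section{Conclusion}

A bipermutative CA can fail to randomize a measure of finite energy only on a polylogarithmic set of times, whatever its algebraic structure. For random Bernoulli measures, even these times disappear when the CA is rigid, and among groups the obstruction is exactly a nontrivial abelian quotient.

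Several questions remain. Theorem \ref{T:all} uses the fact that $\mu_\omega$ averages to $\eta$. It does not decide whether multiplication on $A_5$ randomizes a fixed, biased Bernoulli measure along all times; for that measure we have only Theorem \ref{T:sparse}. Nor do we know whether the convergence in Theorem \ref{T:all} is almost sure. The exponent in {\bf Part 2} of Theorem \ref{T:sparse} has order $\log(1/\theta)$, whereas Example \ref{X:sharp} requires only $\log\log(1/\theta)$. Finally, the second permutative site enters Proposition \ref{P:two.times} only through Step 1. A substitute for that step would extend \S\ref{S:measure} to CA which are permutative on one side only, such as Rule 30.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. {\em Publ. Math. IH\'ES} 90 (1999), 5--43.

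\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh. Some effective results for $\times a\times b$. {\em Ergodic Theory Dynam. Systems} 29 (2009), 1705--1722.

\bibitem{FMMN} P. Ferrari, A. Maass, S. Mart\'{\i}nez and P. Ney. Ces\`aro mean distribution of group automata starting from measures with summable decay. {\em Ergodic Theory Dynam. Systems} 20 (2000), 1657--1670.

\bibitem{GV} W. T. Gowers and E. Viola. Interleaved group products. {\em SIAM J. Comput.} 48 (2019), 554--580.

\bibitem{HST} B. Hellouin de Menibus, V. Salo and G. Theyssier. Characterizing asymptotic randomization in abelian cellular automata. {\em Ergodic Theory Dynam. Systems} 40 (2020), 923--952.

\bibitem{HMM} B. Host, A. Maass and S. Mart\'{\i}nez. Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules. {\em Discrete Contin. Dyn. Syst.} 9 (2003), 1423--1446.

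\bibitem{KT} J. Kari and S. Taati. Statistical mechanics of surjective cellular automata. {\em J. Stat. Phys.} 160 (2015), 1198--1243.

\bibitem{Ledrappier} F. Ledrappier. Un champ markovien peut \^etre d'entropie nulle et m\'elangeant. {\em C. R. Acad. Sci. Paris S\'er. A} 287 (1978), 561--563.

\bibitem{Lind} D. Lind. Applications of ergodic theory and sofic systems to cellular automata. {\em Physica D} 10 (1984), 36--44.

\bibitem{vLW} J. H. van Lint and R. M. Wilson. {\em A Course in Combinatorics}. Second edition, Cambridge University Press, 2001.

\bibitem{Miyamoto} M. Miyamoto. An equilibrium state for a one-dimensional life game. {\em J. Math. Kyoto Univ.} 19 (1979), 525--540.

\bibitem{PivatoMCA} M. Pivato. Multiplicative cellular automata on nilpotent groups: structure, entropy, and asymptotics. {\em J. Stat. Phys.} 110 (2003), 247--267.

\bibitem{PivatoInv} M. Pivato. Invariant measures for bipermutative cellular automata. {\em Discrete Contin. Dyn. Syst.} 12 (2005), 723--736.

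\bibitem{PY1} M. Pivato and R. Yassawi. Limit measures for affine cellular automata. {\em Ergodic Theory Dynam. Systems} 22 (2002), 1269--1287.

\bibitem{PY2} M. Pivato and R. Yassawi. Limit measures for affine cellular automata II. {\em Ergodic Theory Dynam. Systems} 24 (2004), 1961--1980.

\bibitem{Rudolph} D. Rudolph. $\times2$ and $\times3$ invariant measures and entropy. {\em Ergodic Theory Dynam. Systems} 10 (1990), 395--406.

\bibitem{SS} M. Sablik and J. P. Sep\'ulveda. Ces\`aro averages along polynomial times. arXiv:2612.02718, 2026.

\bibitem{Taati} S. Taati. Statistical equilibrium in deterministic cellular automata. arXiv:1505.06464, 2015.

\bibitem{Tal} M. Tal. On a constraint on invariant measures of certain cellular automata (bi-permutative and more). arXiv:2604.10124, 2026.

\end{thebibliography}
}

\end{document}
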